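\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\ef}{f_{\rm e}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newenvironment{rules}
 {\par\medskip\noindent\begin{tabular}{@{}lp{0.82\textwidth}@{}}}
 {\end{tabular}\par\medskip}

\begin{document}
\begin{center}
{\bf\Large Biarcs and flips to Hamiltonicity in planar triangulations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrulefill

\begin{abstract}
In a biarc diagram of a planar graph, all vertices lie on a line and each edge crosses this line at most once. We show that
$\frac13(n-4)$ such crossings suffice for every planar graph on $n\ge4$ vertices, even if all edges have to be monotone, and that
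$\frac13(n-4)$ edge flips suffice to make a maximal planar graph Hamiltonian. Both bounds are best possible up to an additive
constant. It follows that the flip graph of the maximal planar graphs on $n\ge6$ vertices has diameter at most $\frac13(14n-68)$.
\end{abstract}

\smallskip
{\it $2020$ MSC:} 05C10, 05C45, 05C62

\hrulefill

\vspace{7mm}

Graphs are finite and simple unless stated otherwise, and a \textit{triangulation} is a maximal plane graph. Let $pq$ be an edge of
a triangulation with incident faces $[p,q,u]$ and $[p,q,u']$. If $u$ and $u'$ are distinct and non-adjacent, then the \textit{flip}
of $pq$ replaces $pq$ with $uu'$. A \textit{biarc diagram} of a planar graph is a plane drawing in which the vertices lie on
a horizontal line, the \textit{spine}, and each edge is a semicircle or a \textit{biarc}, that is, the union of a semicircle above and
a semicircle below the spine. A biarc is \textit{monotone} if it crosses the spine between its end vertices.

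A triangulation has a diagram without biarcs if and only if it is Hamiltonian (Bernhart and Kainen \cite{BK}), and by Whitney's
theorem \cite{Whitney}, this is the case if it has no separating triangle. Thus the number of biarcs and the number of flips needed
to reach a Hamiltonian triangulation are two measures of non-Hamiltonicity. The second one is the main tool for bounding the diameter
of the \textit{flip graph}, whose vertices are the triangulations on $n$ vertices (up to isomorphism) and whose edges are the flips.
Wagner \cite{Wagner} showed that this graph is connected by transforming every triangulation into the triangulation $\Delta_n$ with two
vertices of degree $n-1$. Mori, Nakamoto, and Ota \cite{MNO} proved that, for $n\ge6$, a Hamiltonian triangulation can be transformed
into $\Delta_n$ by at most $2n-10$ flips, and deduced that the diameter is at most $6n-30$.

Bose, Jansens, van Renssen, Saumell, and Verdonschot \cite{BJRSV} lowered this bound to $5.2n-33.6$ by showing that about $\frac35n$
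flips make a triangulation 4-connected. Cardinal, Hoffmann, Kusters, T\'oth, and Wettstein \cite{CHKTW} proved that $\frac12(n-3)$
flips make it Hamiltonian, which gives the diameter bound $5n-23$, and that $\frac12(n-3)$ biarcs always suffice. For monotone biarcs,
their bound $n-4$ was improved to $\frac45n-2$ by Chaplick, F\"orster, Hoffmann, and Kaufmann \cite{CFHK} (in these two results,
all biarcs also cross the spine in the same direction). To our knowledge, these are the best upper bounds so far.

Lower bounds come from \textit{Kleetopes}, which arise from a triangulation by placing a vertex of degree~3 in every face. There are
Kleetopes on $n=3i+8$ vertices, for every $i\ge1$, that need $\frac13(n-8)$ biarcs and $\frac13(n-8)$ flips \cite{CHKTW}, and no
Kleetope needs more biarcs \cite{CFHK}. So the following was left open in \cite{CHKTW}.

\begin{problem}\label{prob}
Where between $\frac13n$ and $\frac12n$ are the worst-case number of biarcs of a planar graph on $n$ vertices and the worst-case number
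of flips that make a triangulation on $n$ vertices Hamiltonian?
\end{problem}

Theorem~\ref{main} below shows that both numbers are $\frac13n-O(1)$.

Our starting point is the way in which Fabrici, Harant, Mohr, and Schmidt \cite{FHMS} bound the circumference of essentially
4-connected triangulations, a problem for which Kleetopes are extremal as well. They delete the interiors of certain separating
triangles, call a face of the remaining triangulation empty if nothing was deleted from it, and charge the length of a cycle to the
empty faces, at most $\frac23$ to each. Now a closed curve through $n$ vertices that crosses $k$ edges consists of $n+k$ arcs, and
there are $2n-4$ faces. Hence the bound $k\approx\frac13n$ is again a charge of $\frac23$ per empty face. (For spanning closed walks,
a bound of this kind is due to Kawarabayashi and Ozeki \cite{KO}.) We carry out this accounting inside all separating triangles
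and for six curves at once, which we obtain from orientations. To construct the orientations, we need one more notion.

Let $R$ be a plane graph without separating triangles whose outer face is bounded by a chordless 4-cycle and whose other faces are
triangles. A \textit{rectangular dual} of $R$ is a dissection of a rectangle, the \textit{frame}, into rectangles, no four of which
meet in a point, such that the rectangles represent the inner vertices, the sides of the frame represent the outer vertices, and
the inner edges correspond to the segments of contact. A \textit{regular labeling} of $R$ declares, for each inner edge, one end to
be above or to the left of the other. It is required that the neighbors above, to the right of, below, and to the left of an inner
vertex form four non-empty intervals in this cyclic order, and that the four outer vertices are, in this order, above, to the right
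of, below, and to the left of all their inner neighbors. Every rectangular dual induces a regular labeling.

\begin{lemma}[Ko\'zmi\'nski and Kinnen \cite{KK}, Kant and He \cite{KH}]\label{dual}
Every such graph $R$ has a rectangular dual, and every regular labeling of $R$ is induced by a rectangular dual.
\end{lemma}

\begin{theorem}\label{main}
Let $G$ be a triangulation on $n\ge4$ vertices. Then
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}
\item $G$ has a biarc diagram with at most $\frac13(n-4)$ biarcs, all of them monotone, and
\item $G$ can be transformed into a Hamiltonian triangulation by at most $\frac13(n-4)$ flips.
\end{enumerate}
\end{theorem}

Clearly, (a) extends to all planar graphs on $n\ge4$ vertices. We do not determine the best additive constant: for $n=3i+8$, the
worst case is now known to be $i$ or $i+1$, for flips, biarcs, and monotone biarcs alike. Together with the result of \cite{MNO}
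stated above, (b) yields

\begin{corollary}\label{cor}
For $n\ge6$, every triangulation on $n$ vertices can be transformed into $\Delta_n$ by at most $\frac13(7n-34)$ flips. In particular,
the flip graph has diameter at most $\frac13(14n-68)$.
\end{corollary}

The first bound of Corollary~\ref{cor} is also sharp up to an additive constant, by an argument of Frati \cite{Frati}. Consider the
Kleetope of a triangulation of bounded degree on $n'=\frac13(n+4)$ vertices. Apart from $O(1)$ edges, those of its edges that
are never flipped on the way to $\Delta_n$ form disjoint paths, and each of them contains one of the $n'$ old vertices. Hence at least
$3n-2n'-O(1)=\frac73n-O(1)$ edges are flipped.

\bigskip
\noindent
\textbf{Proof of Theorem~\ref{main}.}

By the Four Color Theorem, $G$ has a proper 4-coloring. Splitting the four colors into two pairs in the three possible ways, we get
three colorings of $V(G)$ with black and white. No triangle is monochromatic in any of them, and every edge is monochromatic in
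exactly one. (The same three edge classes are used in \cite{BCGMW,CHKTW}.)

Consider one of these colorings, and let $M$ be its set of monochromatic edges. Every triangle contains exactly one edge of $M$; the
vertex opposite to this edge is its \textit{lone vertex}. The two faces incident with an edge of $M$ form a \textit{quadrangle},
whose four \textit{sides} are bichromatic. Let $\sigma\in\{+,-\}$ be a \textit{sign}. We traverse each bichromatic edge from black to
white and \textit{assign} it to the face on its left if $\sigma=+$, and to the face on its right if $\sigma=-$. Each face gets exactly
one edge, its \textit{$\sigma$-edge}, and its other bichromatic edge is its $(-\sigma)$-edge. The two sides assigned to the faces of
a quadrangle are opposite; we call the other two its \textit{unassigned} sides. In particular, adjacent sides of a quadrangle are
assigned to it for different signs.

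Let $st$ be the edge of $M$ on the outer face. A \textit{$2$-orientation} of $G$ is an orientation of the bichromatic edges in which
$s$ and $t$ have outdegree~0 and all other vertices have outdegree~2. Given $\sigma$ and a 2-orientation, an edge of
$M\setminus\{st\}$ is \textit{saved} if, in at least one of its two faces, the $\sigma$-edge is directed towards the lone vertex.
The curve in the next claim is the known equatorial line of a quadrangulation (see \cite{FFNO,FHKO} and, for its origin, \cite{FOP});
we prove the properties that we need.

\begin{claim}\label{curve}
If, for some coloring, sign, and $2$-orientation, exactly $k$ edges of $M\setminus\{st\}$ are not saved, then $G$ has a diagram
with at most $k$ biarcs, all monotone, and at most $k$ flips make $G$ Hamiltonian.
\end{claim}

\begin{proof}
Call the quadrangle of $st$ the \textit{root}. In every other quadrangle, draw an arc joining the tails of the two assigned sides.
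This arc cuts the quadrangle into two \textit{halves}, each containing exactly one unassigned side. In the multigraph formed by the
arcs, $s$ and $t$ are isolated, the two other vertices of the root have degree~1, and all remaining vertices have degree~2.

Suppose that $\ell\ge2$ arcs form a cycle $Z$. It is disjoint from the root; let $D$ be the open disc bounded by $Z$ that avoids the
root. Let $D$ contain $i$ vertices, $j$ whole quadrangles, and $m$ bichromatic edges. The arcs of these $j$ quadrangles are exactly the
arcs at these $i$ vertices, so $i=j$. Every bichromatic edge is an unassigned side of exactly one quadrangle, so $m=2j+\ell$. Euler's
formula for $D$ gives $1=(i+\ell)-(m+\ell)+(j+\ell)=0$, a contradiction.

Hence the arcs form a path $(x_1,\dots,x_{n-2})$, and the root is $[s,x_1,t,x_{n-2}]$. Choose the direction of the path such that
$sx_{n-2}$ and $x_1t$ are the sides assigned to the root. Close the path by three arcs $x_{n-2}t$, $ts$, and $sx_1$ inside the root, and
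map the resulting simple closed curve to the spine, sending an interior point of the arc $ts$ to infinity. The bichromatic edges can
now be drawn as semicircles. The same holds for $st$ and for every saved edge, as the latter fits into a half of its quadrangle. Each
of the other $k$ edges crosses the spine once.

Next we show that every bichromatic edge is assigned to the quadrangle on the outside of its semicircle. Otherwise, take
a counterexample $e$ of largest radius. Only $sx_{n-2}$ and $x_1t$ border an unbounded region of the drawing of the bichromatic edges,
and they are not counterexamples. So the region outside $e$ is a half of a quadrangle, and $e$ is the unassigned side of this half. The
semicircle enclosing this half is then a larger counterexample, a contradiction. Consequently, all bichromatic edges on one side of
the spine have their black end on the left, and all those on the other side have it on the right. Now let $pq$ be a biarc. It crosses
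the spine between two consecutive vertices $u$ and $u'$, the lone vertices of its faces, and $up$ and $uq$ lie on different sides of
the spine. Thus one of $p,q$ precedes $u$ and $u'$ and the other follows them, so $pq$ is monotone.

Finally, consider the cycle $C=[s,x_1,\dots,x_{n-2},t]$. We only flip edges of $M\setminus\{st\}$ that are not saved. If, at some
stage, an edge $x_ix_{i+1}$ of $C$ is missing, then it joins the two lone vertices of the quadrangle containing its arc, and the edge
of $M$ in this quadrangle is neither saved nor flipped yet. We flip it. After at most $k$ steps, all edges of $C$ are present.
\end{proof}

Let $T$ be the outer triangle or a separating triangle of $G$. The \textit{piece} of $T$ is the triangulation $H$ obtained from $G$ by
deleting the exterior of $T$ and the interiors of all other triangles in the closed disc bounded by $T$. It is $K_4$ or 4-connected.
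The vertices and edges of $T$ are the \textit{outer} ones of $H$, and all others are \textit{inner}. Following \cite{FHMS}, we call an
inner face of $H$ \textit{empty} if it is a face of $G$, and we write $\ef(H)$ for the number of empty faces. Every inner vertex and
every inner edge of $G$ is inner in exactly one piece, and every inner face of $G$ is an empty face of exactly one piece.

Quadrangles and $\sigma$-edges are defined in $H$ as in $G$. An orientation of the inner bichromatic edges of $H$ is
\textit{admissible} if inner vertices have outdegree~2 and outer vertices have outdegree~0. For a sign $\sigma$, it \textit{saves} an
inner edge $e\in M$ of $H$ if $e$ lies on an empty face whose $\sigma$-edge is inner and directed towards the lone vertex.

\begin{claim}\label{piece}
For every piece $H$, one can choose an admissible orientation for each of the six pairs of a coloring and a sign such that the six
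numbers of saved edges add up to at least $2\ef(H)$.
\end{claim}

Claim~\ref{piece} implies the theorem. Indeed, for each of the six pairs, the orientations of all pieces, together with the two outer
bichromatic edges of $G$ directed towards $s$ and $t$, form a 2-orientation of $G$. An edge saved in its piece is saved in $G$. Each of
the $3n-9$ inner edges of $G$ belongs to $M$ for two of the pairs, and $G$ has $2n-5$ inner faces. So the six values of $k$ in
Claim~\ref{curve} add up to at most $2(3n-9)-2(2n-5)=2n-8$, and one of them is at most $\frac13(n-4)$.

It remains to prove Claim~\ref{piece}. Let $[a,b,c]$ be the outer triangle of $H$. From now on, all faces are inner faces of $H$.

\head{CASE 1.} Let $H=K_4$, with inner vertex $v$.\\[2mm]
If $vc\in M$, then directing $va$ and $vb$ away from $v$ is admissible. These edges point to the lone vertices of $[v,c,a]$ and
$[v,c,b]$, and they are assigned to these faces for different signs. Hence $vc$ is saved for as many signs as it has empty faces. The
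same holds for $va$ and $vb$ in the other two colorings, and every face has two inner edges.

\head{CASE 2.} Let $H$ be 4-connected.\\[2mm]
Here every empty face will distribute the weight~4 among its edges, by rules that do not depend on the coloring. Then, for each
coloring, we construct two fractional orientations that together save every edge of $M$ by at least half of its weight, and we
round them.

Let $[b,c,a']$, $[c,a,b']$, and $[a,b,c']$ be the faces at the outer edges. Since $H$ has no separating triangle, $a'$, $b'$, and $c'$
are distinct, $c$ and $c'$ are non-adjacent, and they are the only common neighbors of $a$ and $b$. We apply Lemma~\ref{dual} to
$H-ab$ with outer cycle $[a,c,b,c']$, where $a$, $c$, $b$, and $c'$ are the top, right, bottom, and left side of the frame. Among all
rectangular duals, we choose one with the fewest vertical segments of contact. The rectangles of $a'$ and $b'$ contain the lower and
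the upper right corner of the frame, respectively. A \textit{wall} is a maximal segment in the union of the boundaries of the
rectangles; it is \textit{inner} if it is not a side of the frame.

We identify each face other than $[a,b,c']$ with the point in which its three vertices meet. Such a point is a corner of the frame or
a \textit{junction}, where one wall ends in the interior of another. A junction lies in the interior of a side of exactly one rectangle
or of the frame, and the corresponding vertex is its \textit{tip}. The two left corners of the frame are the \textit{corner faces};
they have the form $[x,c',y]$ with $x\in\{a,b\}$, and we define their tip to be $x$. Thus every face with at most one outer vertex has
a tip, and if there is an outer vertex, then it is the tip. The two edges of a face at its tip are its \textit{legs}, and the third
one is its \textit{base}. The legs of a junction run along the wall passing through it, and its base is perpendicular to this wall.

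\begin{claim}\label{walls}
The bases of all junctions in the interior of a vertical wall leave this wall to the same side. No inner vertical wall has both ends
on the frame.
\end{claim}

\begin{proof}
Suppose that the bases of two consecutive junctions leave to different sides. The segment between them is the contact of a rectangle $p$
on the left with a rectangle $q$ on the right. By symmetry, let the upper junction be $[p,q,u]$ with tip $q$, and let the lower one be
$[p,q,v]$ with tip $p$. Then $u$ is above $p$ and to the left of $q$, while $v$ is below $q$ and to the right of $p$. Hence, declaring
$q$ to be above $p$ gives another regular labeling (this is an elementary move in the sense of Fusy \cite{Fusy}). By Lemma~\ref{dual},
this contradicts the choice of the rectangular dual.

It follows that every inner vertical wall is a side of a single rectangle. If both its ends were on the frame, then this rectangle
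would be a third common neighbor of $a$ and $b$.
\end{proof}

\begin{claim}\label{strip}
Let $z\in\{a',b'\}$ and let $\varphi_0$ be a corner face. There are distinct faces $\varphi_1,\dots,\varphi_h$, $h\ge1$, without outer
vertices such that
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}
\item $\varphi_1$ has the tip $c'$, and $\varphi_h$ contains $z$,
\item for $1\le j\le h$, the faces $\varphi_{j-1}$ and $\varphi_j$ share an edge $e_j$, which is a leg of $\varphi_j$, and
\item if $\varphi_i$ and $\varphi_j$, $1\le i<j\le h$, have the same base, then $e_i$ and $e_j$ have a common end.
\end{enumerate}
\end{claim}

\begin{proof}
By symmetry, let $z=a'$. As $a'$ is not adjacent to $a$, the upper left corner of its rectangle is a junction that is not on the top,
right, or bottom side of the frame. We start there and repeatedly follow the wall that contains the current point in its interior.
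A horizontal wall is followed to its left end, and an inner vertical wall is followed to an end that is not on the frame
(Claim~\ref{walls}). Since we move to the left in every second step, no wall is used twice, and we eventually reach the left side of
the frame. We follow it to $\varphi_0$. Let $\varphi_h,\dots,\varphi_1$ be all junctions met on this walk, in this order. They have no
outer vertices and satisfy (a) and (b).

The first junction that we meet in the interior of a vertical wall has its base on the right. By Claim~\ref{walls}, so do all others
on this wall. Hence a common base of $\varphi_i$ and $\varphi_j$ is vertical, and both junctions are interior to horizontal walls.
The walk leaves both of them to the left, so $e_i$ and $e_j$ lie on the boundary of the rectangle to the left of the common base.
\end{proof}

\head{Distribution of weights.}\\[2mm]
Every empty face sends the total weight~4 to its inner edges.

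\begin{rules}
\textbf{Rule R1.}& A face with two outer vertices sends 2 to each of its two inner edges.\\[3pt]
\textbf{Rule R2.}& A corner face $[x,c',y]$ with tip $x$ sends 3 to $c'y$, 1 to $xc'$, and 0 to $xy$.\\[3pt]
\textbf{Rule R3.}& Any other face sends 2 to its base and 1 to each leg.
\end{rules}

Let $w(e)$ be the weight received by $e$. The base of a corner face is a leg of the adjacent junction on the left side of the frame,
so $w(e)\le4$ for all $e$.

We now fix one of the three colorings. A \textit{fractional orientation} consists of numbers $\mu(p,q)\ge0$ and $\mu(q,p)\ge0$ with
sum~2 for each inner bichromatic edge $pq$, such that $\sum_q\mu(p,q)$ is 4 for every inner vertex $p$ and 0 for every outer vertex
$p$. Suppose that a fractional orientation $\mu_\sigma$ is given for each sign $\sigma$. For a face $\varphi$ with lone vertex $u$ and
$\sigma$-edge $pu$, put $g_\sigma(\varphi)=\mu_\sigma(p,u)$ if $pu$ is inner, and $g_\sigma(\varphi)=0$ otherwise. For an inner edge
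$e\in M$, let $g_\sigma(e)$ be the maximum of $g_\sigma(\varphi)$ over the empty faces $\varphi$ at $e$, or 0 if there is none.
We will construct $\mu_+$ and $\mu_-$ such that
\begin{equation}\label{goal}
g_+(e)+g_-(e)\ge w(e)\qquad\text{for every inner edge }e\in M.
\end{equation}

This suffices. The vectors $\frac12\mu$, where $\mu$ is a fractional orientation, form a transportation polytope (each edge distributes
one unit among its ends), so the vertices of this polytope are the admissible orientations. For each $e$ with $g_\sigma(e)>0$, fix
a face attaining the maximum. Then $\sum_eg_\sigma(e)$ is the value at $\mu_\sigma$ of a linear function, and maximizing this function
gives an admissible orientation that saves at least $\frac12\sum_eg_\sigma(e)$ edges. By \eqref{goal}, the total over both signs and
all three colorings is at least $\frac12\cdot4\ef(H)$.

\head{Shifting the tips.}\\[2mm]
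Let $z\in\{a',b',c'\}$ be the inner vertex of the face whose outer edge belongs to $M$. If $z=c'$, then nothing is done in this step.
Otherwise, one of $ac'$ and $bc'$ is bichromatic. Let $\varphi_0$ be the corner face containing this edge, and take
$\varphi_1,\dots,\varphi_h$ from Claim~\ref{strip}. Write $e_j=m_jp_j$, where $m_j$ is the tip of $\varphi_j$. We put $r_h=z$ and apply,
for $j=h,\dots,1$, one of the following rules.

\begin{rules}
\textbf{Rule S1.}& If the base of $\varphi_j$ is in $M$ and $r_j=p_j$, then $\varphi_j$ is \textit{skipped}, and $r_{j-1}=r_j$.\\[3pt]
\textbf{Rule S2.}& Otherwise, $r_j$ is the \textit{new tip} of $\varphi_j$, and $r_{j-1}=m_j$.
\end{rules}

In both cases, $r_{j-1}$ is an end of $e_j$ and thus a vertex of $\varphi_{j-1}$. For all faces not treated by S2, the new tip is the
tip. The words tip, leg, and base keep their original meaning. A face $\varphi_j$, $j\ge1$, is \textit{marked} if its base is in $M$ and
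it is not skipped.

\head{Distribution of votes.}\\[2mm]
Every face, empty or not, votes for a direction of each of its inner bichromatic edges.

\begin{rules}
\textbf{Rule V1.}& A face with two outer vertices votes towards the outer vertices.\\[3pt]
\textbf{Rule V2.}& Any other face votes towards its new tip on an edge containing the new tip, and towards its lone vertex on an edge
 not containing it.\\[3pt]
\textbf{Rule V3.}& If $z\ne c'$ and $r_0\ne c'$, then the vote of $\varphi_0$ on $e_1$ is reversed.
\end{rules}

If V3 applies, then $\varphi_1$ is skipped, so its leg $e_1=c'r_0$ is bichromatic. By the choice of $\varphi_0$, the lone vertex of
$\varphi_0$ is then $c'$. Thus V3 replaces a vote from $r_0$ to $c'$ with a vote from $c'$ to $r_0$, and by R2, $\varphi_0$ sends no
weight to its edge in $M$.

\begin{claim}\label{votes}
Every inner vertex is the tail of exactly four votes, and no outer vertex is the tail of a vote.
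\end{claim}

\begin{proof}
The second statement is clear. Under V2, each of the two vertices other than the new tip is the tail of exactly one vote of the face,
whichever of its edges is in $M$. Under V1, the inner vertex is the tail of two votes if it is $z$, and of one vote otherwise.

Ignore the shifting and V3 for a moment. Then a vertex represented by a rectangle is a tail in the faces at its four corners, and $c'$
is a tail in $[a,b,c']$ and in the two corner faces. So all counts equal four, except for a surplus of one at $z$ and a deficit of
one at $c'$. These cancel if $z=c'$. Otherwise, the step at $\varphi_j$ moves one tail from $r_j$ to $r_{j-1}$, so the shifting moves the
surplus from $z$ to $r_0$. If $r_0\ne c'$, then V3 moves it on to $c'$.
\end{proof}

\begin{claim}\label{marked}
Let $\varphi_j$ be marked. Then $m_j$ is its lone vertex, and both votes on $e_j$ are towards $m_j$. If $j\ge2$, then $\varphi_{j-1}$
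is not skipped and has the new tip $m_j$.
\end{claim}

\begin{proof}
As the base of $\varphi_j$ is in $M$, the vertex $m_j$ is lone and $e_j$ is bichromatic. The new tip of $\varphi_j$ is not $p_j$, so
$\varphi_j$ votes towards $m_j$ by V2. Moreover, $r_{j-1}=m_j$.

Let $j\ge2$. If $\varphi_{j-1}$ were skipped, then $m_j=p_{j-1}$, and $e_j\ne e_{j-1}$ would be the base of $\varphi_{j-1}$, which is in
$M$. Hence $m_j$ is the new tip of $\varphi_{j-1}$, and V2 applies. If $j=1$, then $m_1=c'$ is the lone vertex of $\varphi_0$, the
edge $e_1$ is its base, and V3 does not apply.
\end{proof}

\head{Rotation of votes.}\\[2mm]
For a face $\varphi$ without outer vertices, let $A(\varphi)$ be the set of signs $\sigma$ such that $\varphi$ votes towards its lone
vertex on its $\sigma$-edge. By V2, $|A(\varphi)|=2$ if the new tip is the lone vertex, and $|A(\varphi)|=1$ otherwise.

Fix a sign $\sigma$. A quadrangle with faces $\varphi$ and $\psi$ is \textit{$\sigma$-free} if it has no outer vertex and
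$-\sigma\in A(\varphi)\cap A(\psi)$, that is, its votes on both unassigned sides are towards the lone vertices. Whenever $\varphi_j$ is
marked and $e_j$ is its $\sigma$-edge, the quadrangle containing $\varphi_{j-1}$ is \textit{$\sigma$-frozen}.

We regard a vote from $p$ to $q$ as a contribution of 1 to $\mu_\sigma(p,q)$ and of 0 to $\mu_\sigma(q,p)$. Let $K=[p,u,q,u']$ be
a quadrangle that is $\sigma$-free and not $\sigma$-frozen, where $pq\in M$ and the assigned sides are $pu$ and $qu'$.
\textit{Rotating} $K$ by $\lambda_K\in[0,1]$ means adding $\lambda_K$ to its contributions to $(p,u)$, $(u,q)$, $(q,u')$, and $(u',p)$,
and subtracting $\lambda_K$ from its contributions to the four reversed pairs. We rotate all such quadrangles and no others, and let
$\mu_\sigma$ be the sum of the contributions. The sums at the edges and at the vertices do not change. All contributions to unassigned
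sides stay in $[0,1]$, as the rotated quadrangles are $\sigma$-free.

To choose the numbers $\lambda_K$, let $\alpha,\alpha'\in\{0,1\}$ be the contributions of $K$ to $(p,u)$ and $(q,u')$ before the
rotation. Let $\beta,\beta'$ be the contributions to the same pairs from the adjacent faces outside $K$, after the rotation. As these
edges are not assigned to those faces, $\beta$ and $\beta'$ lie in $[0,1]$, and they depend continuously on the vector of all
$\lambda$'s. By Brouwer's fixed point theorem, this vector can be chosen such that, for all rotated $K$,
$$\lambda_K=\min\{1,\ 2-\alpha-\beta,\ 2-\alpha'-\beta'\}.$$
Then $\mu_\sigma(p,u)=\alpha+\beta+\lambda_K$ and $\mu_\sigma(q,u')=\alpha'+\beta'+\lambda_K$ lie in $[0,2]$, and the larger of them is at
least $1+\max\{\alpha,\alpha'\}$. On all edges not assigned to a rotated quadrangle, both contributions lie in $[0,1]$. By
Claim~\ref{votes}, $\mu_\sigma$ is a fractional orientation. A rotation never decreases the contribution of a face towards its lone
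vertex on its $\sigma$-edge. Using Claim~\ref{marked} and the freezing for (b), we obtain:

\begin{claim}\label{values}
Let $\varphi$ be a face without outer vertices.
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}
\item If $\sigma\in A(\varphi)$, then $g_\sigma(\varphi)\ge1$.
\item If $\varphi=\varphi_j$ is marked and $e_j$ is its $\sigma$-edge, then $\sigma\in A(\varphi)$ and $g_\sigma(\varphi)=2$.
\item If $\varphi$ and $\psi$ form a quadrangle that is $\sigma$-free and not $\sigma$-frozen, then
$\max\{g_\sigma(\varphi),g_\sigma(\psi)\}$ is at least $1$, and it is $2$ if $\sigma\in A(\varphi)\cup A(\psi)$.
\end{enumerate}
\end{claim}

\head{Weight of an edge of $M$.}\\[2mm]
We verify \eqref{goal} for an inner edge $e\in M$ with at least one empty face. Note that $\mu_\sigma(v,x)=2$ for every inner
bichromatic edge $vx$ with an outer end $x$.

\head{1.} Let $e=xv$, where $x$ is outer. Consider a face $\varphi=[x,v,u]$ at $e$, and let $\sigma$ be the sign for which $vu$ is its
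$\sigma$-edge. If $u$ is outer, then $g_\sigma(\varphi)=2$, and $\varphi$ sends at most 2 to $e$. If $u$ is inner, then $e$ is a leg and
$\varphi$ sends at most~1. In this case, $\varphi$ votes from $v$ to $u$ and so $g_\sigma(\varphi)\ge1$, unless V3 applies to $\varphi$,
in which case it sends nothing. The two faces at $e$ use different signs here, as their sides at $v$ are adjacent. This gives
\eqref{goal}.

\head{2.} Let both ends of $e$ be inner, and let an empty face $\varphi$ at $e$ have an outer vertex. This is its lone vertex, so
$g_+(\varphi)+g_-(\varphi)=4\ge w(e)$.

\head{3.} Let no empty face at $e$ have an outer vertex. By R3, an empty face $\varphi$ at $e$ sends at most $|A(\varphi)|$ to $e$,
unless it is marked and $|A(\varphi)|=1$. In this \textit{exceptional} case, it sends~2.

\head{3.1.} If only one face at $e$ is empty, then \eqref{goal} follows from Claim~\ref{values}b if this face is marked, and from
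Claim~\ref{values}a otherwise.

\head{3.2.} Let both faces $\varphi$ and $\psi$ at $e$ be empty, and let $K$ be their quadrangle. Let $d_\sigma$ be the number of true
statements among ``$\sigma\in A(\varphi)\cup A(\psi)$'' and ``$K$ is $\sigma$-free''. Then
$$d_++d_-=|A(\varphi)\cup A(\psi)|+|A(\varphi)\cap A(\psi)|=|A(\varphi)|+|A(\psi)|.$$
By Claim~\ref{values}a and c, $g_\sigma(e)\ge d_\sigma$ unless $K$ is both $\sigma$-free and $\sigma$-frozen. So it remains to
compensate for such signs and for exceptional faces.

\head{3.2.1.} Let $K$ be $\sigma$-free and $\sigma$-frozen, say $\varphi=\varphi_{j-1}$, where $\varphi_j$ is marked and has the
$\sigma$-edge $e_j$. We have $j\ge2$, as $K$ has no outer vertex. The edge $e_j$ is an unassigned side of $K$, so $\varphi$ votes on it
towards its lone vertex. By Claim~\ref{marked}, this vertex is $m_j$, the new tip of $\varphi$. Hence $|A(\varphi)|=2$ and
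$g_\sigma(e)\ge1=d_\sigma-1$.

If $e$ is the base of $\varphi$, then $\varphi$ is marked, since it is not skipped. Its $\sigma$-edge is its other leg $e_{j-1}$, so
$g_\sigma(e)=2$ by Claim~\ref{values}b, and nothing is lost. If $e$ is a leg of $\varphi$, then $\varphi$ sends only $|A(\varphi)|-1$ to
$e$, which compensates for the loss. No face is used twice in this way, because $\varphi_{j-1}$ determines $\sigma$.

\head{3.2.2.} Let $\varphi=\varphi_j$ be exceptional, and let $e_j$ be its $\sigma$-edge. By Claim~\ref{values}b, $A(\varphi)=\{\sigma\}$
and $g_\sigma(e)=2$. Thus $K$ is not $\sigma$-free and $g_\sigma(e)=d_\sigma+1$, which pays for the additional unit sent by $\varphi$.
If $\psi=\varphi_i$ is exceptional as well, then $e$ is the base of both faces. By Claim~\ref{strip}c, $e_i$ and $e_j$ are adjacent
sides of $K$, so the two faces use different signs, and both additional units are paid for.

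\medskip
Thus \eqref{goal} holds for every inner edge of $M$. This proves Claim~\ref{piece} and, with it, Theorem~\ref{main}. \hfill$\Box$

\end{document}
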